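\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newcommand{\HH}{\mathcal H^1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of the David--Schul theorem]{A short proof of the David--Schul theorem on rectifiable curves in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
David and Schul proved that the metric $\beta$-numbers of a connected doubling metric space $\Gamma$ satisfy $\sum_B\beta(B)^p\diam B\le C\,\HH(\Gamma)$ for every $p>2$. We give a short, self-contained proof, based on a greedy selection of triples and an elementary inequality for finite trees. It also gives a weak-type estimate at the endpoint $p=2$. Two brief additions remove the doubling hypothesis, as David and Schul conjectured, and replace $\HH(\Gamma)$ by $\HH(\Gamma)-\diam\Gamma$, which answers a question of Krandel.
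\end{abstract}

\maketitle

\section{Introduction}

Let $(\Gamma,d)$ be a connected metric space. Write $\HH_\delta(\Gamma)$ for the infimum of $\sum_i\diam U_i$ over countable covers of $\Gamma$ by sets of diameter at most $\delta$, and put
\[
L=\HH(\Gamma)=\sup_{\delta>0}\HH_\delta(\Gamma).
\]
We assume throughout that $L<\infty$, since otherwise there is nothing to prove.

The \emph{defect} $\partial(P)$ of a triple of points $P$ is the minimum of $d(x,y)+d(y,z)-d(x,z)$ over the orderings $(x,y,z)$ of $P$. It satisfies $0\le\partial(P)\le\diam P$, it vanishes if two of the points coincide, and it changes by at most $6h$ if each point is moved by at most $h$. For a closed ball $B$ of radius $r(B)$, define $\beta(B)\in[0,\sqrt2\,]$ by
\[
\beta(B)^2=\frac1{r(B)}\sup_{P\subset B}\partial(P).
\]
Fix $A>1$. For each $n\in\mathbb Z$, put $r_n=A2^{-n}$ and let $X_n\subset\Gamma$ be $2^{-n}$-separated, meaning that distinct points are at distance at least $2^{-n}$. Let $\cB$ be the family of balls $B(x,r_n)$, indexed by $n\in\mathbb Z$ and $x\in X_n$. Every multiresolution family with inflation factor $A$ in the sense of \cite{DS} has this form. We do not need the sets $X_n$ to be nested or maximal.

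\begin{theorem}[David and Schul {\cite[Theorem A]{DS}}]\label{thm:DS}
If $\Gamma$ is doubling and $p>2$, then
\[
\sum_{B\in\cB}\beta(B)^p\diam B\le C\,\HH(\Gamma),
\]
where $C$ depends only on $p$, $A$ and the doubling constant of $\Gamma$.
\end{theorem}

\subsection*{Previous work}
Theorem~\ref{thm:DS} is a metric version of the necessary half of the analyst's traveling salesman theorem of Jones \cite{J} and Okikiolu \cite{O}. For Hilbert and Banach spaces, see Schul \cite{S1}, Badger and McCurdy \cite{BM1,BM2}, and Krandel \cite{K}. Hahlomaa \cite{H} proved a sufficient condition in metric spaces with exponent $2$, but Theorem~\ref{thm:DS} is false for $p=2$ \cite[Example 3.3.1]{S3}.

The only earlier proof of Theorem~\ref{thm:DS} that I know is the original one \cite[Sections 3--5]{DS}, which builds on \cite{S1,S2}. It parametrizes $\Gamma$ and splits $\cB$ into separated subfamilies according to the size of $\beta$. For each subfamily it constructs nested cubes and a filtration by arcs. It then divides the balls into non-flat ones, handled by telescoping over the filtrations, and flat ones, handled by a geometric martingale.

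David and Schul conjectured that the doubling hypothesis is unnecessary \cite[Remark 1.6]{DS}. Krandel \cite[Section 1.2.3]{K} asked whether, for a doubling Jordan arc, $\HH(\Gamma)$ can be replaced by the length of the arc minus the distance between its endpoints.

\subsection*{What is new}
Sections~\ref{sec:trees} and~\ref{sec:proof} give a complete proof of Theorem~\ref{thm:DS} from the definitions. It uses no parametrization, cubes, filtrations or martingales, and it relies on no outside result. Section~\ref{sec:more}, which is not needed for Theorem~\ref{thm:DS}, extends the argument to settle the conjecture and the question just mentioned.

\begin{theorem}\label{thm:new}
Let $\Gamma$ be any connected metric space with $\HH(\Gamma)<\infty$. For all $\lambda>0$ and $p>2$,
\begin{align*}
\sum_{B\in\cB:\ \beta(B)>\lambda}r(B)&\le \frac{C_A}{\lambda^{2}}\,\bigl(\HH(\Gamma)-\diam\Gamma\bigr),\\
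\sum_{B\in\cB}\beta(B)^p\diam B&\le C_{A,p}\,\bigl(\HH(\Gamma)-\diam\Gamma\bigr),
\end{align*}
where the constants depend only on their subscripts.
\end{theorem}

To my knowledge the weak-type bound is new even for doubling spaces with $\HH(\Gamma)$ on the right. The argument of \cite{DS} loses a logarithmic factor there.

\subsection*{The idea}
One would like to say that adding to a finite set $S$ a small triple $P$, far from $S$, lengthens the shortest tree containing $S$ by at least a fixed multiple of $\partial(P)$. This fails when $\Gamma$ is a tripod, $S$ consists of its three tips, and $P$ surrounds its center. We repair the statement by giving each branch point a discount proportional to its distance from $S$. A triple near a branch point then destroys most of that discount, and this pays for its defect.

Paying for non-flatness by increments of length is a theme of \cite{J,O}. Changing edge costs by the differences of a potential, as we do in \eqref{eq:E}, is a standard device in network optimization. The selection in Section~\ref{sec:proof} is a variant of Vitali's.

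\section{Finite trees}\label{sec:trees}

Fix a root $o\in\Gamma$. A \emph{tree} is a finite set $T\subset\Gamma$ containing $o$, in which each vertex $v\ne o$ is assigned a parent $v^+\in T$ so that following parents always leads to $o$. Its edges are the pairs $(v,v^+)$, and its length is $\ell(T)=\sum_{v\ne o}d(v,v^+)$. We write $k(v)$ for the number of children of $v$. In this section $S$ is a finite subset of $\Gamma$ containing $o$.

The first lemma is classical. It is one half of a theorem of Choquet; see Swanepoel \cite{Sw}.

\begin{lemma}\label{lem:short}
For every $\eta>0$ there is a tree $T\supset S$ with $\ell(T)\le L+\eta$.
\end{lemma}

\begin{proof}
Let $\delta>0$. By slightly enlarging the sets of a nearly optimal cover, we can cover $\Gamma$ by open sets $U_i$ with $\diam U_i\le\delta$ and $\sum_i\diam U_i\le L+\delta$. Call two points adjacent if they lie in a common $U_i$. The components of this graph are open in $\Gamma$, so there is only one.

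Start from $\{o\}$ and join each point of $S$ in turn to the current tree by a path in this graph with as few edges as possible. Label each edge by a set $U_i$ containing both its ends. By minimality, no label repeats within a path, and only the label of the last edge can meet the tree built earlier. So, apart from the last edges of the paths, all edges have different labels. Hence $\ell(T)\le L+\delta+\delta\,\#S$. Take $\delta$ small.
\end{proof}

For a tree $T\supset S$ and $v\in T$, let $D(v)$ be the set of $s\in S$ whose path to the root, endpoints included, contains $v$. Note that $D(v)\subset D(v^+)$. To \emph{prune} $T$ is to delete all vertices with $D(v)=\emptyset$. What remains is a tree containing $S$ in which every childless vertex belongs to $S$.

Put $f=\dist(\cdot,S)$ and define the \emph{cost} of a tree by
\begin{equation}\label{eq:E}
E_S(T)=\sum_{v\in T\setminus\{o\}}\bigl[\,2d(v,v^+)+f(v)-f(v^+)\bigr]
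=2\ell(T)-\sum_{v\in T}\bigl(k(v)-1\bigr)f(v).
\end{equation}
The two expressions agree because $f(o)=0$. We call the bracketed term the cost of the edge $(v,v^+)$. Since $f$ is $1$-Lipschitz, \emph{each edge costs at least its length and at most three times its length}. Let
\[
F(S)=\inf\{E_S(T):\ T\supset S\text{ is a tree}\}.
\]
For a pruned tree, the second expression in \eqref{eq:E} gives $E_S(T)\le2\ell(T)$. Pruning the trees of Lemma~\ref{lem:short} therefore shows that
\begin{equation}\label{eq:F}
\diam S\le F(S)\le 2L,
\end{equation}
where the lower bound follows from $E_S(T)\ge\ell(T)\ge\diam S$.

\begin{lemma}\label{lem:key}
If $P$ is a triple with $\dist(P,S)\ge5\diam P$, then
\[
F(S\cup P)\ge F(S)+\tfrac17\,\partial(P).
\]
\end{lemma}

\begin{proof}
Put $h=\partial(P)/7$ and $\rho=\diam P\ge7h$. Write $E=E_S$, $E'=E_{S\cup P}$ and $f'=\dist(\cdot,S\cup P)$. Given a tree $T_0\supset S\cup P$, we must find a tree $T\supset S$ with
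\begin{equation}\label{eq:goal}
E(T)\le E'(T_0)-h.
\end{equation}
Pruning and the sets $D(v)$ will always refer to $S$. Pruning lowers $E'$ by at least the total length of the deleted edges. Moreover, for a pruned tree $T$,
\begin{equation}\label{eq:switch}
E'(T)-E(T)=\sum_{v\in T}\bigl(k(v)-1\bigr)\bigl(f(v)-f'(v)\bigr),
\quad\text{and every term is nonnegative.}
\end{equation}
Indeed, $f\ge f'$ everywhere, and $f=f'=0$ at childless vertices.

Prune $T_0$ to get $T_1$. If the deleted edges have total length at least $h$, then $T=T_1$ satisfies \eqref{eq:goal}, by \eqref{eq:switch}. Otherwise, follow parents from each point of $P$ until first reaching $T_1$. This moves each point by less than $h$, and gives $x,y,z\in T_1$ with
\[
\partial(x,y,z)\ge\partial(P)-6h=h>0.
\]
In particular, $x,y,z$ are distinct. We now change the parent of one of them.

\smallskip
\emph{Case 1: $D(x)=D(y)=D(z)$.} This set is nonempty, so the three vertices lie on one path to the root, say in the order $x,y,z$. Every vertex $u$ strictly between $x$ and $z$ satisfies $D(x)\subset D(u)\subset D(z)$, and so $D(u)=D(x)$. Make $z$ the parent of $x$, and prune to get $T$. No path from $S$ to the root now visits such a vertex $u$, so the old path from $x$ to $z$ has been replaced by a single edge. The $f'$-terms telescope along that path, and therefore
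\[
E'(T_1)-E'(T)\ge2\bigl(d(x,y)+d(y,z)-d(x,z)\bigr)\ge2h.
\]
Together with \eqref{eq:switch}, this gives \eqref{eq:goal}.

\smallskip
\emph{Case 2: there are $v,w\in\{x,y,z\}$ and $s\in D(w)\setminus D(v)$.} The path from $s$ to the root contains $w$ and avoids $v$. Hence $v\ne o$, and making $w$ the parent of $v$ gives a tree in which that path is unchanged. Prune this tree to get $T$. Then
\[
E'(T)\le E'(T_1)+3d(v,w)\le E'(T_0)+3(\rho+2h).
\]
Since $w$ is within $h$ of $P$, we have $f'(w)\le h$ and $f(w)\ge5\rho-h>0$. In particular $w\neq s$. Thus $w$ has two different children that survive the pruning, namely $v$ and the child on the path from $s$. The term of $w$ in \eqref{eq:switch} is therefore at least $5\rho-2h$, and
\[
E(T)\le E'(T_0)+3(\rho+2h)-(5\rho-2h)=E'(T_0)-2\rho+8h\le E'(T_0)-h. \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:DS}}\label{sec:proof}

Let $\lambda>0$, and let $\cF$ be a nonempty finite family of balls $B\in\cB$ with $\beta(B)>\lambda$. For each $B\in\cF$ choose a triple $P_B\subset B$ with $\partial(P_B)>\lambda^2r(B)$.

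Go through $\cF$ in order of nonincreasing radius, starting with no marked points. On reaching $B=B(x,r)$, do nothing if $B(x,11r)$ contains a marked point. Otherwise \emph{select} $B$ and mark the three points of $P_B$.

Take the root $o$ in the first marked triple $P$. Then $F(P)\ge\diam P\ge\partial(P)$ by \eqref{eq:F}. When a later ball $B$ is selected, the set $S$ of points already marked satisfies
\[
\dist(P_B,S)\ge10r(B)\ge5\diam P_B.
\]
By Lemma~\ref{lem:key}, marking $P_B$ raises $F$ by at least $\partial(P_B)/7$. Since $F$ never exceeds $2L$,
\begin{equation}\label{eq:selected}
\lambda^2\sum_{B\text{ selected}}r(B)\le\sum_{B\text{ selected}}\partial(P_B)\le14L.
\end{equation}

Let $S_n$ be the set of points marked by balls of radius at least $r_n$. Summing a geometric series gives
\begin{equation}\label{eq:marks}
\sum_{n\in\mathbb Z}r_n\,\#S_n\le3\sum_{B\text{ selected}}\ \sum_{n:\ r_n\le r(B)}r_n
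=6\sum_{B\text{ selected}}r(B)\le\frac{84L}{\lambda^2}.
\end{equation}
Let $Y_n\subset X_n$ be the set of centers of the balls in $\cF$ of radius $r_n$. Whether or not its ball was selected,
\begin{equation}\label{eq:near}
\text{every point of $Y_n$ lies within distance $11r_n$ of $S_n$.}
\end{equation}

We now use doubling, for the only time. A ball of radius $11r_n=11A2^{-n}$ contains at most $N$ points of $X_n$, where $N$ depends only on $A$ and the doubling constant. So $\#Y_n\le N\,\#S_n$, and \eqref{eq:marks} gives $\sum_{B\in\cF}r(B)=\sum_nr_n\#Y_n\le84NL/\lambda^2$. Since $\cF$ was arbitrary,
\[
W(\lambda):=\sum_{B\in\cB:\ \beta(B)>\lambda}r(B)\le\frac{84NL}{\lambda^2}.
\]
Finally, $\beta(B)\le\sqrt2$ and $\diam B\le2r(B)$, so for $p>2$,
\begin{equation}\label{eq:integrate}
\sum_{B\in\cB}\beta(B)^p\diam B\le2\int_0^{\sqrt2}p\lambda^{p-1}W(\lambda)\,d\lambda
\le\frac{2^{p/2}p}{p-2}\,\sup_{\lambda>0}\lambda^2W(\lambda).
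\end{equation}
The supremum is at most $84NL$. This proves Theorem~\ref{thm:DS}. \qed

\section{Proof of Theorem~\ref{thm:new}}\label{sec:more}

\subsection*{Removing the doubling hypothesis}
The bound $\#Y_n\le N\,\#S_n$ holds in every connected space, up to an error that telescopes.

\begin{lemma}\label{lem:count}
Let $0<s\le R$ and let $S,Y\subset\Gamma$ be finite. Suppose that $Y$ is $s$-separated and that every point of $Y$ lies within distance $R$ of $S$. Then
\[
s\,\#Y\le12R\,\#S+4\bigl(\HH_{s/4}(\Gamma)-\HH_{3R}(\Gamma)\bigr).
\]
\end{lemma}

\begin{proof}
This is clear if $\#Y\le1$, so assume $\#Y\ge2$. Let $\{U_i\}$ be a countable cover of $\Gamma$ by sets of diameter at most $s/4$. For $y\in Y$, connectedness of $\Gamma$ implies that the $1$-Lipschitz function $d(y,\cdot)$ maps $B(y,s/4)$ onto $[0,s/4]$. So the sets $U_i$ meeting $B(y,s/4)$ have total diameter at least $s/4$.

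No $U_i$ meets two of these balls, and any $U_i$ that meets one of them lies in $B(u,3R/2)$ for some $u\in S$. Replace all such $U_i$ by the balls $B(u,3R/2)$, $u\in S$. The new cover shows that
\[
\HH_{3R}(\Gamma)\le\sum_i\diam U_i-\frac s4\,\#Y+3R\,\#S.
\]
Take the infimum over $\{U_i\}$.
\end{proof}

Put $a_n=\HH_{2^{-n-2}}(\Gamma)$ and $m=\lceil\log_2(132A)\rceil$, so that $\HH_{33r_n}(\Gamma)\ge a_{n-m}$. By \eqref{eq:near}, Lemma~\ref{lem:count} applies to $S_n$ and $Y_n$ with $s=2^{-n}$ and $R=11r_n$. It gives
\[
r_n\,\#Y_n\le132A\,r_n\,\#S_n+4A\,(a_n-a_{n-m}).
\]
The sequence $(a_n)$ is nondecreasing and bounded by $L$. Summing over $n$, we get
\begin{equation}\label{eq:general}
\sum_{B\in\cF}r(B)\le132A\sum_nr_n\,\#S_n+4Am\,\bigl(L-\inf_na_n\bigr).
\end{equation}
Since $\lambda^2<2$ when $\cF$ is nonempty, \eqref{eq:marks} bounds the right side by $C_AL/\lambda^2$. By \eqref{eq:integrate}, Theorem~\ref{thm:DS} holds without the doubling hypothesis.

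\subsection*{Subtracting the diameter}
Fix any two points $o,b\in\Gamma$, use $o$ as the root, and put $e=L-d(o,b)$. We need three observations.

\begin{enumerate}
\item[(i)] \emph{$L-\inf_na_n\le e$.} The image of the $1$-Lipschitz function $d(o,\cdot)$ contains $[0,d(o,b)]$, so $a_n\ge d(o,b)$ for all $n$.

\item[(ii)] \emph{$F(\{o,b\})\ge2d(o,b)$.} In any tree containing $b$, the path from $b$ to $o$ costs exactly twice its length, and the other edges have nonnegative cost.

\item[(iii)] \emph{Every triple $P$ has $\partial(P)\le6e$.} By Lemma~\ref{lem:short}, take a tree containing $\{o,b\}\cup P$ of length at most $L+\eta$. Let its path from $b$ to $o$ have length $d(o,b)+t$, and let the other edges have total length $g$. Then $t+g\le e+\eta$. By the triangle inequality, any three vertices of the path have defect at most $t$. Each point of $P$ is within $g$ of a vertex of the path. So $\partial(P)\le t+6g\le6(e+\eta)$, and we let $\eta\to0$.
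\end{enumerate}

By (iii), the largest radius $r^*$ of a ball in $\cF$ satisfies $r^*\le6e/\lambda^2$. Run the selection of Section~\ref{sec:proof} with $o$ and $b$ marked from the start, and include these two points in $S_n$ exactly when $r_n\le r^*$. Then \eqref{eq:near} still holds, and hence so does \eqref{eq:general}.

Lemma~\ref{lem:key} now applies to every selected ball. By (ii) and \eqref{eq:F}, the total increase of $F$ is at most $2e$. So \eqref{eq:selected} holds with $e$ in place of $L$, and \eqref{eq:marks} becomes
\[
\sum_nr_n\,\#S_n\le\frac{84e}{\lambda^2}+4r^*\le\frac{108e}{\lambda^2}.
\]
Inserting this and (i) into \eqref{eq:general}, and using $\lambda^2<2$, we obtain
\[
\sum_{B\in\cF}r(B)\le(132\cdot108+8m)\,A\,\frac{L-d(o,b)}{\lambda^2}.
\]
Take the supremum over $\cF$ and let $d(o,b)$ tend to $\diam\Gamma$. This is the first inequality of Theorem~\ref{thm:new}. The second follows from \eqref{eq:integrate}. \qed

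\end{document}
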